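# Fredholm operators with prescribed kernels and Quillen–Segal categories

Claude

*Autonomous unpublished manuscript*

***Contents***

1. Introduction
2. Homotopy equivalences and coverings
3. Spaces of representations
4. Spaces of $L$-operators
5. Classifying spaces for prescribed kernels
6. Preserving the lower part of the spectrum
7. Entrance paths
8. Unitary groups and Grassmannians
9. Operators which are not ample

References

The scalars may be real or complex, except in Sections 8 and 9, where they are complex.

## 1. Introduction

**Fredholm operators and their kernels.** Segal [S3] compared the spaces of Fredholm operators and of self-adjoint Fredholm operators with two topological categories going back to Quillen [Q]. Their objects are the possible kernels and cokernels, and their morphisms describe how these can jump. Ivanov [I, Theorems A and F] gave complete proofs that the two spaces are homotopy equivalent to the classifying spaces of these categories. Related categorical models with Clifford symmetries are due to Hohnhold, Stolz and Teichner [HST]. Prokhorova [P] showed that passing to unbounded operators with the graph topology does not change the homotopy types.

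These theorems concern the space of operators as a whole. Their homotopies are free to change the kernels, and a classifying space does not determine a category. Bounds on kernels have been studied through cohomological obstructions, by Koschorke [Ko] and, in the self-adjoint case, by Horie [Ho].

We strengthen the Segal–Ivanov theorem in three ways. It remains true under an arbitrary restriction on the isomorphism type of the kernel. The homotopy equivalence can be made to preserve the kernel, and even the whole lower part of the spectrum. Finally, the categories themselves can be recovered from the spaces of operators. We prove all this for a class of spaces indexed by separable $C^*$-algebras. The two classical spaces correspond to $\mathbf C^2$ and $M_2(\mathbf C)$.

**$L$-operators.** Fix a separable unital $C^*$-algebra $L$ and a finite dimensional $C^*$-subalgebra $D$ containing $1$. A *module* is a Hilbert space with a unital representation of $D$. A *structure* on a module is an extension of this representation to $L$. Operators and structures on submodules are extended by zero when convenient. Let $H$ be a separable module in which every irreducible module has infinite multiplicity.

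An *$L$-operator* in a module $W$ is a map $T\colon L\to B(W)$ of the form
$$T(x)=h\,\rho(x).$$
Here $h\geqslant0$ is a bounded operator commuting with $D$, and $\rho$ is a structure on $W\ominus\operatorname{Ker}h$ commuting with $h$. Both $\rho$ and $|T|:=h=T(1)$ are determined by $T$. These are order zero maps in the sense of Winter and Zacharias [WZ]. By the kernel, the norm, the spectrum and the spectral subspaces of $T$ we mean those of $|T|$.

We call $T$ *Fredholm* if $|T|$ is Fredholm, and *ample* if $T(x)$ is compact only for $x=0$. Let $\mathcal F$ be the space of ample Fredholm $L$-operators in $H$, with the topology of pointwise norm convergence. The main examples are the following.

1. Let $D=\mathbf C$ and $L=\mathbf C^2$. Then $T\mapsto T(-1,1)$ identifies $\mathcal F$ with the space of self-adjoint Fredholm operators which are neither essentially positive nor essentially negative. A structure is a decomposition $U_-\oplus U_+$.
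2. Let $L=M_2(\mathbf C)$ and let $D$ be the diagonal. Modules are sums $W_1\oplus W_2$, and structures are unitary maps $W_1\to W_2$. By the polar decomposition, $T\mapsto A=T(e_{21})$ identifies $\mathcal F$ with the space of all Fredholm operators. Here $\operatorname{Ker}T=\operatorname{Ker}A\oplus\operatorname{Ker}A^*$.
3. Consecutive Clifford algebras $D\subset L$ give the Clifford-linear spaces of Atiyah and Singer [AS].
4. If $D$ consists of scalars and $L=C(S^{d-1})$, then $L$-operators are commuting $d$-tuples of self-adjoint operators. Fredholm tuples of this kind were studied by Kubota [Kb].

**The categories.** The category $\mathcal S$ has as objects the finite dimensional submodules of $H$. A morphism $V\to V'$ exists only if $V\subset V'$, and it is a structure on $V'\ominus V$. Composition is the direct sum. Submodules are topologized by the norm of their projections.

The category $Q$ has a discrete set of finite dimensional modules as objects, with every isomorphism class represented. A morphism $V\to V'$ is an isometric embedding of modules $f$ together with a structure on $V'\ominus f(V)$.

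An object of $Q/H$ is an object $V$ of $Q$ with an isometric embedding of modules $j\colon V\to H$. Its morphisms are the morphisms of $Q$ with $j'f=j$.

Let $\mu(T)>0$ be the minimum of the essential spectrum of $T\in\mathcal F$. The category $\mathcal E$ has as objects the pairs $(T,\varepsilon)$ with $0<\varepsilon<\mu(T)$ and $\varepsilon\notin\operatorname{spec}T$, the parameter $\varepsilon$ being discrete. There is one morphism $(T,\varepsilon)\to(T,\varepsilon')$ if $\varepsilon\leqslant\varepsilon'$, and there are no others. Let $V_\varepsilon(T)$ be the spectral subspace of $[0,\varepsilon]$. These subspaces and the restrictions of $\rho$ define a functor $\mathcal E\to\mathcal S$.

In Examples 1 and 2 these are exactly the categories of [I].

**Prescribed kernels.** Let $I$ be any set of isomorphism classes of finite dimensional modules. Let $\mathcal F_I\subset\mathcal F$ consist of the operators with kernel in $I$. Let $\mathcal S_I$, $Q_I$ and $Q_I/H$ be the full subcategories defined by $V\in I$. Let $\mathcal E_I$ be the full subcategory defined by $T\in\mathcal F_I$ and $V_\varepsilon(T)\in I$.

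**Theorem A.** *For every $I$ the maps*
$$\mathcal F_I\longleftarrow|\mathcal E_I|\longrightarrow|\mathcal S_I|\longleftarrow|Q_I/H|\longrightarrow|Q_I|$$
*are homotopy equivalences.*

Theorems A and F of [I] are Examples 1 and 2 with no restriction on the kernel. Unbounded operators are discussed at the end of Section 5.

**The lower part of the spectrum.** The points of $|\mathcal S|$ can be identified with the $L$-operators of norm $<1$ in finite dimensional submodules of $H$. See Lemma 6.1. Let $\mathcal F^{>1}\subset\mathcal F$ be defined by $\mu(T)>1$. Restriction to the spectral subspace of $[0,1)$ is a map
$$\kappa\colon\mathcal F^{>1}\longrightarrow|\mathcal S|.$$
For $0\leqslant a<1$ let $T_{\leqslant a}$ denote the spectral subspace of $[0,a]$ together with the restriction of $T$ to it.

**Theorem B.** *For every $a\in[0,1)$ the map $\kappa$ has a homotopy inverse such that this inverse and both homotopies leave $T_{\leqslant a}$ unchanged. In particular, the equivalence $\mathcal F\simeq|\mathcal S|$ of Theorem A is realized by maps and homotopies which do not change the kernel as a subspace of $H$.*

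The range of $a$ is optimal. Preserving all of $[0,1)$ would require a continuous section of $\kappa$, and there is none already in Example 1.

**Recovering the categories.** An *entrance simplex* is a continuous map $\sigma\colon\Delta^n\to\mathcal F$ such that the isomorphism class of $\operatorname{Ker}\sigma(t_0,\dots,t_n)$ depends only on the least $i$ with $t_i\neq0$. The resulting sequence of $n+1$ classes is its *type*. For $n=1$ this is a path whose kernel may jump only at the end.

Let $X_n$ be the disjoint union over all types of the spaces of entrance simplices, with the topology of uniform convergence. The $X_n$ form a simplicial space $X$. Up to reversing the arrows, this is the usual model of the exit path $\infty$-category of a stratified space, as in [AFR] and [Lu].

**Theorem C.** *There are simplicial maps $X\leftarrow P\to N\mathcal S$ which are homotopy equivalences in every degree. Consequently, the exit path $\infty$-category of $\mathcal F$ is equivalent to $Q^{\mathrm{op}}$.*

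**Families with small kernels.** Let $U(\infty)$ be the direct limit of the unitary groups. Let $\operatorname{Gr}(\infty)$ be the direct limit of the spaces of all subspaces $\Gamma\subset\mathbf C^n\oplus\mathbf C^n$ under the maps $\Gamma\mapsto\Gamma\oplus(0\oplus\mathbf C)$. Write $E=0\oplus\mathbf C^n$.

**Theorem D.** *In Example 1 the space of operators with $\dim\operatorname{Ker}A\leqslant k$ is homotopy equivalent to*
$$\{u\in U(\infty)\mid\operatorname{rank}(u-1)\leqslant k\}.$$
*In Example 2 the space of operators with $\dim\operatorname{Ker}A\leqslant k$ and $\dim\operatorname{Ker}A^*\leqslant l$ is homotopy equivalent to*
$$\{\Gamma\in\operatorname{Gr}(\infty)\mid\dim\Gamma/(\Gamma\cap E)\leqslant k,\ \dim E/(\Gamma\cap E)\leqslant l\}.$$
*The values $k,l=\infty$ are allowed, and the equivalences commute with inclusions up to homotopy.*

This gives a necessary and sufficient condition for reducing the kernels, over an arbitrary parameter space. For example, a self-adjoint family can be deformed to one with kernels of dimension $\leqslant k$ if and only if its index can be represented by unitaries with $\operatorname{rank}(u-1)\leqslant k$. The latter spaces form the filtration of $U(\infty)$ which Miller [M] proved to split stably.

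**Contractibility.** The analytic input is the following form of Kuiper's theorem [Ku].

**Theorem E.** *The space of ample structures on $H$ is contractible.*

For finite dimensional $L$ this is a standard consequence of Kuiper's theorem, so a reader interested only in Examples 1–3 may skip Section 3. For general $L$ and scalar $D$, path-connectedness follows from Hadwin and Liu [HL]. The space is not known beforehand to have the homotopy type of a CW-complex, so deforming compact families is not enough. We prove a version of Voiculescu's theorem with parameters, with estimates independent of the dimension of the parameter space.

In Section 9 we determine, for nuclear $L$ and $D=\mathbf C$, exactly when ampleness can be dropped from Theorems A–C. It can be dropped in Example 4 if and only if $d\geqslant2$.

## 2. Homotopy equivalences and coverings

A map is *shrinkable* if it is a homotopy equivalence over its target. This property survives restriction over any subspace of the target. We will use the following classical results.

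**2.1. Theorem** (Dold [D, Sections 3 and 7]). *Let $f$ be a map of spaces over a paracompact space $B$. If $f$ is a fiberwise homotopy equivalence over each set of an open covering of $B$, then it is one over $B$. In particular, a locally trivial bundle over $B$ with contractible fibers is shrinkable. Numerable principal bundles with contractible total spaces are universal.*

**2.2. Theorem** (tom Dieck [tD, Theorem 1]). *Let $f\colon Y\to Z$ be a map over an arbitrary space $B$. Let $(Y_i)$ and $(Z_i)$ be numerable coverings with $f(Y_i)\subset Z_i$. If $f$ induces homotopy equivalences over $B$ between all corresponding finite intersections, then $f$ is a homotopy equivalence over $B$.*

A simplicial space is *good* if its degeneracies are closed cofibrations. We denote fat realizations by $\|\cdot\|$.

**2.3. Theorem** (Segal [S2, Proposition A.1]). *A levelwise homotopy equivalence induces a homotopy equivalence of fat realizations. For a good simplicial space $Y$ the map $\|Y\|\to|Y|$ is a homotopy equivalence.*

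**2.4. Theorem** (Segal [S1]; see [I, Theorems 7.1 and 7.2]). *Let $(Y_i)$ be a numerable covering of $Y$ with a linearly ordered index set. The realization of the simplicial space $\coprod_{i_0\leqslant\dots\leqslant i_n}Y_{i_0}\cap\dots\cap Y_{i_n}$ projects to $Y$ by a homotopy equivalence.*

## 3. Spaces of representations

**Voiculescu's theorem.** In this section representations are unital and act on separable Hilbert spaces. The algebra $D$ plays no role until the last paragraph. The *essential kernel* $J(\varphi)$ of a representation $\varphi$ is the ideal of all $x$ with $\varphi(x)$ compact.

Let $\varphi,\psi$ be representations of a separable unital $C^*$-algebra with $J(\varphi)\subset\operatorname{Ker}\psi$. Voiculescu's theorem [V] provides, for every compact set $C$ in the algebra and every $\eta>0$, an isometry $v$ such that
$$\|\varphi(x)v-v\psi(x)\|<\eta\qquad(x\in C).$$
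For real algebras see Kasparov [Ka].

**Defects.** Fix a compact subset $C_0=C_0^*$ of the unit ball of $L$ which contains $1$ and has dense span. For bounded linear maps $\Phi,\Psi$ from $L$ to operators, the *defect* of an operator $w$ is
$$\delta(\Phi,w,\Psi)=\max_{x\in C_0}\|\Phi(x)w-w\Psi(x)\|.$$
The metric $d(\Phi,\Psi)=\delta(\Phi,1,\Psi)$ defines the topology of the spaces of representations and of $L$-operators. Families of isometries will always be norm continuous.

**3.1. Lemma.** *Let $Z$ be a compact metric space and $e\colon Z\to\mathbf R$ a continuous function. Let $\Phi_z,\Psi_z\colon L\to B(H)$ be continuous families of linear contractions. Let $E=E'\oplus E''$ be a separable Hilbert space with infinite dimensional summands. Call an isometry $w$ from $H\otimes E$ or $H\otimes E'$ to $H$ admissible at $z$ if*
$$\delta(\Phi_z,w,\Psi_z\otimes1)<e(z).$$
*If $w^0_z,w^1_z$ are families of admissible isometries defined on $H\otimes E$, then their restrictions to $H\otimes E'$ are homotopic through families of admissible isometries.*

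***Proof.*** Put $K'=H\otimes E'$, $K''=H\otimes E''$, and
$$r^i_z(x)=\Phi_z(x)w^i_z-w^i_z(\Psi_z(x)\otimes1).$$
Let $m_z<e(z)$ be the larger of the defects of $w^0_z$ and $w^1_z$. Let $C$ be the compact set of compressions to $K''$ of the operators
$$(w_z^0)^*w_z^1,\qquad r^0_z(x)^*r^1_z(x)\qquad(z\in Z,\ x\in C_0).$$
We claim that for every $\eta>0$ there are isometries $t_0,t_1\colon K'\to K''$ such that
$$\delta(\Psi_z\otimes1,t_i,\Psi_z\otimes1)\leqslant\eta\quad(z\in Z),\qquad\|t_0^*bt_1\|\leqslant\eta\quad(b\in C).$$

Let $A$ be the unital $C^*$-algebra generated by all $\Psi_z(x)$, and let $B\subset B(K'')$ be generated by $A\otimes1$ and $C$. Both are separable. Choose a representation $\beta$ of $B$ of infinite multiplicity whose kernel consists exactly of the compact operators in $B$.

Apply Voiculescu's theorem to the identity representation of $B$ and to $\beta\oplus\beta$. It gives isometries $q_0,q_1\colon H_\beta\to K''$ with orthogonal ranges, which intertwine $\beta(b)$ and $b$ as accurately as we wish on a given compact set. The representation $c\mapsto\beta(c\otimes1)$ of $A$ has zero essential kernel. Hence there is also an isometry $p\colon K'\to H_\beta$ which almost intertwines $c\otimes1$ and $\beta(c\otimes1)$. Put $t_i=q_ip$. Since $q_0^*q_1=0$,
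$$t_0^*bt_1=p^*q_0^*\bigl(bq_1-q_1\beta(b)\bigr)p.$$
The claim follows.

Let $0\leqslant\theta\leqslant\pi/2$. The isometries $w^i_z(\cos\theta+\sin\theta\,t_i)$, defined on $K'$, connect $w^i_z|K'$ with $w^i_zt_i$. Their defects are at most $m_z+\eta$. Next, consider
$$y=\cos\theta\,w^0_zt_0+\sin\theta\,w^1_zt_1.$$
By the choice of $C$,
$$\|y^*y-1\|\leqslant\eta,\qquad\|\cos\theta\,r^0_z(x)t_0+\sin\theta\,r^1_z(x)t_1\|^2\leqslant m_z^2+\eta.$$
For $\eta<1$ the isometries $y(y^*y)^{-1/2}$ connect $w^0_zt_0$ with $w^1_zt_1$. They differ from $y$ by at most $\eta$, so their defects are at most $(m_z^2+\eta)^{1/2}+4\eta$. Since $Z$ is compact, all three paths are admissible if $\eta$ is small. ∎

**3.2. Theorem.** *Let $Y$ be a metrizable space and $\varepsilon\colon Y\to(0,\infty)$ a continuous function. Let $\varphi_y,\psi_y$ be continuous families of representations of $L$ in $H$ with $J(\varphi_y)\subset\operatorname{Ker}\psi_y$. Then there is a norm continuous family of unitary maps $u_y\colon H\oplus H\to H$ such that*
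$$\delta(\varphi_y,u_y,\varphi_y\oplus\psi_y)<\varepsilon(y).$$

***Proof.*** Put $e=\varepsilon/160$. For points $y_j\in Y$ let $\varphi_j,\psi_j,e_j$ denote the values at $y_j$. Choose such points and a locally finite partition of unity $(\lambda_j)$ so that $\lambda_j(y)>0$ implies
$$d(\varphi_y,\varphi_j)<e_j,\qquad d(\psi_y,\psi_j)<e_j,\qquad e_j/2<e(y)<2e_j.$$
Let $N$ be the nerve of the covering by the sets $\{\lambda_j>0\}$, with the weak topology, and let $\lambda\colon Y\to N$ be the canonical map. For $z\in N$ with barycentric coordinates $z_j$ put
$$\Phi_z=\sum z_j\varphi_j,\qquad\Psi_z=\sum z_j\psi_j,\qquad\bar e(z)=\sum z_je_j.$$
Call an isometry $w$ admissible at $z$ if $\delta(\Phi_z,w,\Psi_z\otimes1)<14\,\bar e(z)$.

Choose separable Hilbert spaces $E_0\supset E_1\supset\cdots$ such that all $E_n\ominus E_{n+1}$ and $E_\infty=\bigcap E_n$ are infinite dimensional. Voiculescu's theorem gives isometries $v_j\colon H\otimes E_0\to H$ with $\delta(\varphi_j,v_j,\psi_j\otimes1)<e_j$.

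Suppose that $z$ lies in a closed simplex having $j$ as a vertex. Then $e_j<4\bar e(z)$, and both $d(\Phi_z,\varphi_j)$ and $d(\Psi_z,\psi_j)$ are less than $e_j+\bar e(z)$. Hence the defect of $v_j$ at $z$ is less than $3e_j+2\bar e(z)$, and $v_j$ is admissible at $z$.

We construct admissible families $w^n_z\colon H\otimes E_n\to H$ on the $n$-skeleta of $N$, such that $w^{n+1}_z$ is a restriction of $w^n_z$ whenever both are defined. On vertices we take $v_j$. Let $\sigma$ be an $(n+1)$-simplex and $j$ one of its vertices. Lemma 3.1 gives a homotopy $g(z,s)$ over $\partial\sigma$ from the restriction of $w^n_z$ to $H\otimes E_{n+1}$ to that of $v_j$. By compactness, $g(z,s)$ is admissible at all points of $\sigma$ within a fixed positive distance from $z$. So we can place $g$ on a thin collar of $\partial\sigma$ and use $v_j$ on the rest of $\sigma$.

Restricting to $H\otimes E_\infty$ gives an admissible family on all of $N$. Let $w_y$ be its composition with $\lambda$. At $z=\lambda(y)$ both $d(\Phi_z,\varphi_y)$ and $d(\Psi_z,\psi_y)$ are less than $\bar e(z)$, and $\bar e(z)<2e(y)$. Therefore
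$$\delta(\varphi_y,w_y,\psi_y\otimes1)<32\,e(y).$$

Identify $H\otimes E_\infty$ with $H\oplus H\oplus\cdots$. Let $s$ be the shift and $\iota$ the inclusion of the first summand. The formula
$$u_y(\xi,\zeta)=(1-w_yw_y^*)\xi+w_ysw_y^*\xi+w_y\iota\zeta$$
defines a unitary map. Since $C_0=C_0^*$, the operators $w_y$ and $w_y^*$ have the same defect. They occur five times in the formula, while $s$ and $\iota$ intertwine exactly. Hence the defect of $u_y$ is less than $160\,e(y)$. ∎

From now on we identify $H\oplus H$ with $H$ by a fixed unitary map.

**3.3. Corollary.** *In the situation of Theorem 3.2, the families $\varphi_y$ and $\varphi_y\oplus\psi_y$ are homotopic by a homotopy preserving essential kernels.*

***Proof.*** Apply the theorem to $Y\times(0,1]$ and $\varepsilon(y,t)=t$. The family $u_{y,t}(\varphi_y\oplus\psi_y)u_{y,t}^*$ extends continuously to $t=0$ with the value $\varphi_y$. By Kuiper's theorem, $u_{y,1}$ is homotopic to the fixed unitary map. Finally, $J(\varphi_y\oplus\psi_y)=J(\varphi_y)$. ∎

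***Proof of Theorem E.*** Let $R(L)$ be the space of representations of $L$ in $H$ with zero essential kernel, and fix $\pi\in R(L)$. By Corollary 3.3, the identity of $R(L)$ is homotopic to $\varphi\mapsto\varphi\oplus\pi$, and the constant map $\pi$ is homotopic to $\varphi\mapsto\pi\oplus\varphi$. These two maps are homotopic because the unitary group is connected. So $R(L)$ is contractible. The same applies to $R(D)$.

All points of $R(D)$ are unitarily equivalent. If $\alpha\in R(D)$ is close to $\alpha_0$, the average of $\alpha(g)\alpha_0(g)^{-1}$ over the unitary group of $D$ is an invertible intertwiner. Its unitary part conjugates $\alpha_0$ into $\alpha$ and depends continuously on $\alpha$. Hence the restriction $R(L)\to R(D)$ is a locally trivial bundle. Its base is metrizable and contractible, so the bundle is trivial. Its fiber, the space of ample structures, is therefore a retract of $R(L)$. ∎

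**Remark.** The rotations in Lemma 3.1 are modelled on Kuiper's proof. The last step of Theorem 3.2 is the usual passage from isometries to unitaries in Voiculescu's theorem. What makes the induction work is that Lemma 3.1 preserves a strict bound on the defect, so errors do not accumulate with the dimension.

## 4. Spaces of $L$-operators

**Functional calculus.** Let $f\colon[0,\infty)\to[0,\infty)$ be continuous with $f(0)=0$. If $T=h\rho$, then $f(T)=f(h)\rho$ is an $L$-operator. It depends continuously on $f$ and $T$. Indeed, $h^k\rho(x)=T(1)^{k-1}T(x)$, and $f$ is a locally uniform limit of polynomials without constant term.

We may allow $f$ to jump at finitely many positive points, provided that we consider only operators whose spectrum avoids these points. Near any such operator, $f$ can be replaced by a continuous function. In particular, the functor $\mathcal E\to\mathcal S$ is continuous.

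**Moving submodules.** Let $p,p_0$ be projections onto submodules with $\|p-p_0\|<1$. Let $w(p,p_0)$ be the unitary part of the invertible operator $pp_0+(1-p)(1-p_0)$. It commutes with $D$, conjugates $p_0$ into $p$, is continuous in $p$, and equals $1$ for $p=p_0$. All local trivializations below are given by these unitaries.

**Windows.** For $a>0$ let $\mathcal O_a$ be the space of pairs $(V,T)$, where $V\subset H$ is a finite dimensional submodule and $T$ is an $L$-operator in $V$ of norm $<a$. For $c\geqslant0$ consider the open set
$$U_a^c=\{T\in\mathcal F\mid a\notin\operatorname{spec}T,\ \mu(T)>\max(a,c)\}.$$
Restriction to $V_a(T)$ is a continuous map $r_a\colon U_a^c\to\mathcal O_a$.

**4.1. Lemma.** *The map $r_a$ is shrinkable.*

***Proof.*** It is a locally trivial bundle over a metrizable space. A fiber consists of the ample $L$-operators in $H\ominus V\cong H$ with spectrum in $(a,\infty)$ and $\mu>c$. Choose $b>\max(a,c)$. The functions $s\mapsto(1-t)s+tb$ on $(a,\infty)$ deform the fiber onto the space of operators $b\rho$ with $\rho$ an ample structure. Now apply Theorems E and 2.1. ∎

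In Examples 1 and 2 these bundles are used in [I] and [P].

## 5. Classifying spaces for prescribed kernels

**An auxiliary category.** Let $\mathcal S'_I$ have as objects the pairs $(V,\varepsilon)$, where $V$ is an object of $\mathcal S_I$ and $\varepsilon>0$ is discrete. If $\varepsilon<\varepsilon'$, the morphisms $(V,\varepsilon)\to(V',\varepsilon')$ are the morphisms $V\to V'$. The only other morphisms are identities. The functor $\mathcal E_I\to\mathcal S_I$ factors through $\mathcal S'_I$.

In $\mathcal E_I$, $\mathcal S'_I$ and $\mathcal S_I$ the identities form an open and closed set of morphisms, so the nerves are good. The nerves of $Q_I$ and $Q_I/H$ are also good. Indeed, their degeneracies are inclusions of the form $Z\times\{1\}\subset Z\times U(V)$ into open and closed subsets, where $U(V)$ is the compact Lie group of automorphisms of $V$.

**5.1. Lemma.** *The map $|\mathcal E_I|\to\mathcal F_I$ is a homotopy equivalence.*

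***Proof.*** For each $\varepsilon$, the operators $T$ with $(T,\varepsilon)\in\mathcal E_I$ form an open subset of the metrizable space $\mathcal F_I$. These sets cover $\mathcal F_I$, because $V_\varepsilon(T)=\operatorname{Ker}T$ for small $\varepsilon$. The nerve of $\mathcal E_I$ is the simplicial space of Theorem 2.4. ∎

**5.2. Lemma.** *The map $|\mathcal E_I|\to|\mathcal S'_I|$ is a homotopy equivalence.*

***Proof.*** In both nerves the space of $n$-simplices is a disjoint union indexed by non-decreasing sequences of parameters. Fix a sequence, and let $\varepsilon_0<\dots<\varepsilon_m$ be its distinct terms. The corresponding summand for $\mathcal S'_I$ is the space $(\mathcal S_I)_m$ of all $m$-simplices of $\mathcal S_I$. The summand for $\mathcal E_I$ is $r_{\varepsilon_m}^{-1}(N)\subset U^0_{\varepsilon_m}$, where $N\subset\mathcal O_{\varepsilon_m}$ is defined by
$$\operatorname{Ker}T\in I,\qquad\varepsilon_i\notin\operatorname{spec}T,\qquad V_{\varepsilon_i}(T)\in I\quad\text{for all }i.$$
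By Lemma 4.1 and Theorem 2.3, it suffices to show that $N\to(\mathcal S_I)_m$ is shrinkable.

Choose $c_i\in(\varepsilon_{i-1},\varepsilon_i)$ for $1\leqslant i\leqslant m$. A section takes the simplex $V_0\to\dots\to V_m$, with structures $\rho_i$ on $V_i\ominus V_{i-1}$, to $(V_m,\sum c_i\rho_i)$.

Let $f$ equal $0$ on $[0,\varepsilon_0)$ and $c_i$ on $(\varepsilon_{i-1},\varepsilon_i)$, and put $f_t(s)=(1-t)s+tf(s)$. The deformation $f_t(T)$ changes neither the $V_i$ nor the $\rho_i$, and it ends in the section. The kernel of $f_t(T)$ is $\operatorname{Ker}T$ for $t<1$ and $V_0$ for $t=1$. Both belong to $I$, so the deformation stays in $N$. ∎

**5.3. Lemma.** *The map $|\mathcal S'_I|\to|\mathcal S_I|$ is a homotopy equivalence.*

***Proof.*** Non-identity morphisms of $\mathcal S_I$ increase the dimension. Hence $V\mapsto(V,\dim V+1)$ is a continuous functor, right inverse to the projection. The identities of $V$ define natural transformations
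$$(V,\varepsilon)\longrightarrow(V,\varepsilon+\dim V+1)\longleftarrow(V,\dim V+1).$$
They give a homotopy between the other composition and the identity. ∎

**5.4. Lemma.** *The maps $|\mathcal S_I|\leftarrow|Q_I/H|\to|Q_I|$ are homotopy equivalences.*

***Proof.*** The space $\operatorname{Emb}(V,H)$ of isometric embeddings of modules is a product of infinite Stiefel manifolds, and so is contractible. An $n$-simplex of $Q_I/H$ is an $n$-simplex of $Q_I$ together with a point of $\operatorname{Emb}(V_n,H)$. Theorem 2.3 therefore applies to the second map.

For the functor $i\colon Q_I/H\to\mathcal S_I$ we use the bisimplicial space from the proof of Quillen's Theorem A [Q]. A point of $Z_{p,q}$ is a pair of chains
$$x_0\to\dots\to x_p\ \text{ in }Q_I/H,\qquad i(x_p)\to V_0\to\dots\to V_q\ \text{ in }\mathcal S_I.$$
For fixed $p$, inserting $i(x_p)$ before $V_0$ is an extra degeneracy. Hence $\|Z_{p,\bullet}\|\to(Q_I/H)_p$ is shrinkable.

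Now fix $q$. Locally on $(\mathcal S_I)_q$ we can write $V_0=i(x)$ with $x$ continuous. A morphism $i(x_p)\to i(x)$ lifts uniquely and continuously to $x_p\to x$, so appending $x$ is an extra degeneracy. Thus $\|Z_{\bullet,q}\|\to(\mathcal S_I)_q$ is locally shrinkable, and hence shrinkable by Theorem 2.1.

By Theorem 2.3, both projections $\|Z\|\to\|Q_I/H\|$ and $\|Z\|\to\|\mathcal S_I\|$ are homotopy equivalences. The composition of the first with $\|i\|$ is homotopic to the second, by the linear homotopy in the simplices $i(x_0)\to\dots\to i(x_p)\to V_0\to\dots\to V_q$. So $\|i\|$ is a homotopy equivalence, and hence so is $|i|$. ∎

Lemmas 5.1–5.4 prove Theorem A.

**Unbounded operators.** The proof uses only that $\mathcal F$ is metrizable, that it is covered by the open sets $U^0_a$, and that Lemma 4.1 holds for $c=0$. In Examples 1 and 2 these facts remain true for closed densely defined Fredholm operators, and for operators with compact resolvent, in both the Riesz and the graph topology. The contractibility of the fibers is [P, Theorem D]. So Theorem A holds for these spaces as well.

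## 6. Preserving the lower part of the spectrum

**The points of $|\mathcal S|$.** We use on $\Delta^n$ the coordinates $u_i=t_0+\dots+t_{i-1}$, so that $0\leqslant u_1\leqslant\dots\leqslant u_n\leqslant1$. Let $\overline{\mathcal O}$ be the space of pairs $(W,T)$, where $W\subset H$ is a finite dimensional submodule and $T$ is an $L$-operator in $W$ of norm $\leqslant1$. Call two pairs *equivalent* if they have the same spectral subspace of $[0,1)$ and agree on it. Define
$$q\colon\coprod_n\mathcal S_n\times\Delta^n\longrightarrow\overline{\mathcal O},\qquad q(V_0\to\dots\to V_n,\,u)=\Bigl(V_n,\ \sum u_i\rho_i\Bigr).$$
The idea of reading simplicial coordinates as eigenvalues is due to Harris [Ha]. See also [HST] and [I, Theorem 9.8].

**6.1. Lemma.** *The map $q$ identifies $|\mathcal S|$ with the quotient space of $\overline{\mathcal O}$ by this equivalence.*

***Proof.*** The identifications defining $|\mathcal S|$ preserve the class of $q$. Every point of $|\mathcal S|$ has a unique representative with a non-degenerate simplex and $0<u_1<\dots<u_n<1$. By the spectral theorem, $q$ maps these representatives bijectively onto the pairs of norm $<1$. Every class contains exactly one such pair. It remains to show that $q$ is a quotient map.

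Consider the open and closed part of $\overline{\mathcal O}$ where $\dim W=n$. It is already the image of the $n$-simplices with $\dim V_n=n$. For a fixed $W$, the space of $n$-simplices ending in $W$ is compact. So, locally over the space of submodules $W$, this restriction of $q$ is the product of an identity map and a continuous surjection of compact metric spaces. Such a map is closed. ∎

Let $\gamma\colon\overline{\mathcal O}\to|\mathcal S|$ be the quotient map, and put $m(s)=\min(s,1)$. The sets $U^1_b$ with $b>1$ cover $\mathcal F^{>1}$, and on each of them $\kappa(T)=\gamma(m(r_bT))$. Hence $\kappa$ is continuous.

***Proof of Theorem B.*** Let $B$ be the set of all possible values of $T_{\leqslant a}$, with the indiscrete topology. Then $\kappa$ is a map over $B$, and we have to prove that it is a homotopy equivalence over $B$.

For $b\in(a,1)$ let $M_b\subset|\mathcal S|$ be defined by $b\notin\operatorname{spec}T$. Then $\kappa^{-1}(M_b)=U^1_b$. Let $P_W$ be the projection onto $W$. The formula $(W,T)\mapsto P_W-|T|$ defines a continuous map from $|\mathcal S|$ to the metric space of self-adjoint operators of finite rank. The covering $(M_b)$ is induced from an open covering of that space. Hence it is numerable, and so is $(U^1_b)$.

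Restriction to $V_b(T)$ defines a map $r'_b\colon M_b\to\mathcal O_b$ with $r'_b\kappa=r_b$. It is continuous by Lemma 6.1, and $\gamma|\mathcal O_b$ is a section of it. Put
$$f_t(s)=s\quad(s<b),\qquad f_t(s)=(1-t)s+t\quad(b<s\leqslant1).$$
Since $f_t(1)=1$, the homotopy $f_t(T)$ respects the equivalence. It descends to a deformation of $M_b$ over $\mathcal O_b$ into the section. So $r'_b$ is shrinkable.

By Lemma 4.1, $r_b$ is also shrinkable. Therefore $\kappa\colon U^1_b\to M_b$ is a homotopy equivalence over $\mathcal O_b$.

Consider a finite set of indices with largest element $b$. The two corresponding intersections are the preimages of one and the same subspace of $\mathcal O_b$. Moreover, the maps to $B$ factor through $\mathcal O_b$. So $\kappa$ induces a homotopy equivalence over $B$ between these intersections, and Theorem 2.2 proves the first statement.

The homotopy $T\mapsto(1+t/\mu(T))\,T$ deforms $\mathcal F$ into $\mathcal F^{>1}$, keeps $\mathcal F^{>1}$ in itself, and preserves kernels. Together with the case $a=0$, this gives a kernel-preserving equivalence $\mathcal F\simeq|\mathcal S|$.

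It remains to compare it with Theorem A. Let $\mathcal E^1\subset\mathcal E$ be defined by $\varepsilon<1<\mu(T)$. By Theorem 2.4, $|\mathcal E^1|\to\mathcal F^{>1}$ is a homotopy equivalence. The map $|\mathcal E^1|\to|\mathcal S|$ takes the point $\sum t_i(T,\varepsilon_i)$ to the part of $F(T)$ below $1$, where $F(s)=\sum_{\varepsilon_i<s}t_i$. Both $F$ and $m$ equal $1$ for $s\geqslant1$. The linear homotopy from $F$ to $m$ deforms this map into the composition of the projection with $\kappa$. ∎

**6.2. Proposition.** *In Example 1 the map $\kappa$ has no continuous section.*

***Proof.*** Suppose that there is a section, and let the self-adjoint operator $A$ be its value at the vertex $0$. For a unit vector $\xi$ there are two morphisms $0\to\mathbf C\xi$, a positive one and a negative one. Along the two corresponding edges the section has $\xi$ as an eigenvector, with the eigenvalues $u$ and $-u$ respectively. Both edges reach the vertex $0$ as $u\to1$. Hence $A\xi=\xi$ and $A\xi=-\xi$, a contradiction. ∎

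**Remark.** The use of tom Dieck's theorem with coverings by resolvent sets follows Prokhorova [P], who applies it without a base space.

## 7. Entrance paths

**Linear simplices.** In the coordinates $u_i$, a simplex $\sigma$ is an entrance simplex if the class of $\operatorname{Ker}\sigma(u)$ depends only on the number of vanishing coordinates. The last vertex is $u=0$.

Let $W$ be either $H$ or a finite dimensional module. Let $X_{\mathbf p}(W)$ be the space of entrance simplices of type $\mathbf p=(p_0,\dots,p_n)$. They take values in $\mathcal F$ if $W=H$, and in the space of all $L$-operators in $W$ otherwise. Let $P_{\mathbf p}(W)$ be the subspace of *linear* simplices
$$\sigma(u)=u_1\rho_1+\dots+u_n\rho_n+\rho.$$
Here $V_0\subset\dots\subset V_n$ are finite dimensional submodules of $W$, each $\rho_i$ is a structure on $V_i\ominus V_{i-1}$, and $\rho$ is a structure on $W\ominus V_n$, ample if $W=H$.

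**7.1. Lemma.** *The inclusion $P_{\mathbf p}(W)\subset X_{\mathbf p}(W)$ is a homotopy equivalence.*

***Proof.*** We use induction on $n$, for all $W$ simultaneously. On operators with kernels of a fixed dimension the kernel is continuous. So is the function $g$ equal to the minimum of $1$ and the non-zero points of the spectrum.

The map $\sigma\mapsto\operatorname{Ker}\sigma(0)$ makes both spaces into bundles over the space of submodules of class $p_n$, with common local trivializations. By Theorem 2.1 it suffices to compare the fibers $P^V\subset X^V$ over one submodule $V$.

Call $\sigma\in X^V$ *split* if $\sigma=\sigma'\oplus\sigma''$ with respect to $V\oplus(W\ominus V)$ and all $\sigma''(u)$ have zero kernel. We first deform $X^V$ into the split simplices.

Write $g=g(\sigma(0))$, and let $p(u)$ be the spectral projection of $\sigma(u)$ for $[0,g/2]$. For all small $s>0$ and all $u\in s\Delta^n$,
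$$\bigl\|\,|\sigma(u)|-|\sigma(0)|\,\bigr\|<g/2,\qquad\|p(u)-p(0)\|<1.$$
The first inequality makes $p(u)$ continuous. The suitable values of $s$ form an interval, and a suitable value remains so for nearby $\sigma$. By a partition of unity we can choose $s=s(\sigma)\in(0,1]$ continuously.

Deform $\sigma(u)$ into $\sigma(su)$ by scaling $u$. After this the inequalities hold on all of $\Delta^n$. Then conjugate $\sigma(u)$ by $w(p(tu),p(0))^{-1}$ for $0\leqslant t\leqslant1$. Both deformations stay in $X^V$, and the result is split. A split simplex stays split during the first deformation and is fixed by the second. Hence the inclusion of the split simplices into $X^V$ is a homotopy equivalence.

The space of split simplices is the product of the space of all $\sigma'$ and the space of all $\sigma''$. The second factor deformation retracts onto the constant maps by $\sigma''(tu)$, and then onto the structures by the functional calculus. For $n=0$ we have $\sigma'=0$, and the proof is complete.

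For $n>0$ put
$$\sigma'_t(u)=m\,\sigma'(u/m),\qquad m=\max(t,u_n),$$
with the value $0$ if $m=0$. This is continuous in $(\sigma',t)$ and preserves the type. For $t=1$ it equals $\sigma'$. For $t=0$ it is the homogeneous extension of the restriction of $\sigma'$ to the face $u_n=1$.

Thus the first factor deformation retracts onto a copy of $X_{(p_0,\dots,p_{n-1})}(V)$. Under this identification $P^V$ is the product of $P_{(p_0,\dots,p_{n-1})}(V)$ and the space of structures. The inductive assumption completes the proof. ∎

***Proof of Theorem C.*** The linear simplices in $H$ form a simplicial subspace $P\subset X$, and Lemma 7.1 applies to this inclusion. Forgetting $\rho$ is a simplicial map $P\to N\mathcal S$. In each degree it is a locally trivial bundle whose fiber is the space of ample structures on $H\ominus V_n$. It is shrinkable by Theorems E and 2.1.

In each of the categories $\mathcal S$, $Q/H$ and $Q$ the target map is a locally trivial bundle. So their nerves are Segal spaces and present $\infty$-categories. The functor $Q/H\to Q$ is a levelwise homotopy equivalence. The functor $Q/H\to\mathcal S$ is a surjective fibration on objects, and $\operatorname{Mor}Q/H$ is the pull-back of $\operatorname{Mor}\mathcal S$ along $(\operatorname{Ob}Q/H)^2\to(\operatorname{Ob}\mathcal S)^2$. Hence this functor is essentially surjective and homotopically fully faithful. ∎

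In particular, the homotopy fiber of the endpoint map $X_1\to X_0\times X_0$ over $(T,T')$ is homotopy equivalent to the space of morphisms $\operatorname{Ker}T\to\operatorname{Ker}T'$ in $Q$. In Examples 1 and 2, $P$ is the nerve of Ivanov's category of polarized subspace models.

## 8. Unitary groups and Grassmannians

***Proof of Theorem D.*** Let $H_n\subset H$ be $\mathbf C^n$ in Example 1 and $\mathbf C^n\oplus\mathbf C^n$ in Example 2. Let $I$ be defined by the inequalities in the theorem. Let $\mathcal S_I(H_n)\subset\mathcal S_I$ be the full subcategory of submodules of $H_n$.

Let $C_m(V)$ be the compact space of $m$-simplices of $\mathcal S_I$ ending in $V$. Then
$$(\mathcal S_I)_m=\coprod_{V\in I}\operatorname{Emb}(V,H)\times_{U(V)}C_m(V),$$
and similarly for $H_n$. The map $\varinjlim\operatorname{Emb}(V,H_n)\to\operatorname{Emb}(V,H)$ is a map of universal $U(V)$-bundles, and hence an equivariant homotopy equivalence. By Theorem 2.3,
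$$\varinjlim|\mathcal S_I(H_n)|\longrightarrow|\mathcal S_I|$$
is a homotopy equivalence. This map and the maps of Theorem A are natural in $I$.

The space $|\mathcal S_I(H_n)|$ is compact, because non-degenerate simplices have bounded dimension. Since $I$ is closed under submodules, its points are the classes of pairs $(W,T)$ with $W\subset H_n$ whose spectral subspace of $[0,1)$ belongs to $I$. It suffices to construct continuous bijections of these spaces onto the claimed ones, compatible with increasing $n$.

In Example 1 assign to $(W,A)$ the unitary $u$ equal to $-\exp(\pi iA)$ on $W$ and to $1$ on $\mathbf C^n\ominus W$. This is Harris's bijection onto $U(n)$. The image of $u-1$ is the spectral subspace of $|A|$ for $[0,1)$.

In Example 2 a pair is a contraction $A\colon W_1\to W_2$. Assign to it the subspace
$$\Gamma=\bigl\{\bigl((1-A^*A)^{1/2}\xi,\,A\xi\bigr)\bigm|\xi\in W_1\bigr\}\ \oplus\ \bigl(0\oplus(\mathbf C^n\ominus W_2)\bigr).$$
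It is continuous in the pair and depends only on its class.

If $\|A\|<1$, then $W_1$ is the projection of $\Gamma$ to the first summand, and $\Gamma\cap E=0\oplus(\mathbf C^n\ominus W_2)$. The remaining part of $\Gamma$ is the graph of $A(1-A^*A)^{-1/2}$, and every linear map $W_1\to W_2$ has this form for exactly one such $A$. So we obtain a bijection onto the space of all subspaces, and
$$\dim W_1=\dim\Gamma/(\Gamma\cap E),\qquad\dim W_2=\dim E/(\Gamma\cap E).$$
The theorem follows. ∎

## 9. Operators which are not ample

**The space of ideals.** Let $D=\mathbf C$, and let $\mathcal F^{\mathrm{all}}$ be the space of all Fredholm $L$-operators in $H$. Let $\mathcal J$ be the set of closed two-sided ideals $J\neq L$, with the weakest topology in which all functions $J\mapsto\|x+J\|$ are continuous. It is compact and metrizable.

The essential kernel is a continuous map $\mathcal F^{\mathrm{all}}\to\mathcal J$. Indeed, $\|x+J(T)\|$ is the norm of $|T|^{-1}T(x)$, computed in the Calkin algebra.

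**9.1. Lemma.** *If $L$ is nuclear, there is a continuous family of representations $\psi_J$ in $H$, indexed by $J\in\mathcal J$, such that $\operatorname{Ker}\psi_J=J(\psi_J)=J$.*

***Proof.*** Let $A$ be the quotient of $C(\mathcal J,L)$ by the ideal of functions $f$ with $f(J)\in J$ for all $J$. It is a separable unital continuous field over $\mathcal J$ with the nuclear fibers $L/J$. By a theorem of Blanchard [B, Theorem 3.2], such a field has a unital $C(\mathcal J)$-linear embedding $\alpha$ into $C(\mathcal J,O_2)$, where $O_2$ is the Cuntz algebra.

The embedding is injective on fibers. To see this, suppose that $\alpha(f)$ vanishes at $J$. Then $\|gf\|=\|g\,\alpha(f)\|$ is arbitrarily small for suitable bump functions $g$ with $g(J)=1$, and so $f(J)\in J$.

Now compose the maps $L\to L/J\to O_2$ with a fixed faithful representation of $O_2$ of infinite multiplicity. ∎

**9.2. Theorem.** *For nuclear $L$ the following are equivalent.*

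(a) *Theorems A, B and C hold with $\mathcal F^{\mathrm{all}}$ in place of $\mathcal F$.*

(b) *The inclusion $\mathcal F\subset\mathcal F^{\mathrm{all}}$ is a homotopy equivalence.*

(c) *The space $\mathcal J$ is contractible.*

(d) *The space of all unital representations of $L$ in $H$ is contractible.*

***Proof.*** Comparing Theorem A for the two spaces shows that (a) implies (b).

The essential kernel is constant on $\mathcal F$. If (b) holds, it is therefore null-homotopic on $\mathcal F^{\mathrm{all}}$. By Lemma 9.1 it has a section, and (c) follows.

By Corollary 3.3, the identity of the space of representations is homotopic to $\varphi\mapsto\varphi\oplus\psi_{J(\varphi)}$. If (c) holds, this map is homotopic to $\varphi\mapsto\varphi\oplus\psi_0$. The latter takes values in the ample representations, so Theorem E gives (d).

In Sections 4–7 ampleness enters only through Theorem E, and (d) replaces that theorem. So (d) implies (a). ∎

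**Commuting tuples.** For $L=C(S^{d-1})$ the space $\mathcal J$ consists of the non-empty closed subsets of the sphere, with the Hausdorff metric. If $d\geqslant2$, it is contracted by passing to closed $t$-neighborhoods. Hence Theorems A–C hold for the space of all Fredholm $d$-tuples of commuting self-adjoint operators. For $d=2$ these are the normal Fredholm operators. If $d=1$, then $\mathcal J$ has three points, corresponding to the three components found by Atiyah and Singer.
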